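\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\textup{i}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Direct limits to $6j$-symbols for the SL(2,$\CC$) group]
{Direct limits from elliptic and hyperbolic hypergeometric functions to $6j$-symbols for the SL(2,$\CC$) group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the elliptic hypergeometric $V$-function degenerates to the function describing $6j$-symbols for $SL(2,\CC)$ in a single limit $p^rq^s\to1$, for arbitrary positive integers $r,s$, without passing through the hyperbolic level. For non-tangential approach we find the necessary and sufficient condition of convergence and the optimal order of the error. For the $6j$-symbols of the Faddeev modular double we prove a similar estimate at every point $b^2=-s/r$, uniformly in $r,s$ and with no restriction on the direction of approach. The degeneration known at $b^2=-1$ thus extends to all negative rational values of $b^2$ and, along suitable non-tangential sequences, to almost all negative irrational ones.
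\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tensor products of representations are a classical source of special functions of hypergeometric type. A product of three representations can be reduced in two orders, and the $6j$-symbols relate the two results. For $SU(2)$ they are given by the Racah polynomials. For principal series of non-compact groups, finite sums give way to integrals. The $6j$-symbols for $SL(2,\CC)$ were computed by Ismagilov \cite{Ism} and by Derkachov and Spiridonov \cite{DS} in terms of a bilateral sum $\cJ$ of Mellin--Barnes integrals (see \cite{VW} for general local fields). Those for the Faddeev modular double, which depends on a parameter $b$, were expressed by Ponsot and Teschner \cite{PT} through an integral $J_h$ of eight hyperbolic gamma functions. Above both lies Spiridonov's $V$-function \cite{Spi}, an elliptic hypergeometric integral with two bases $p$ and $q$.

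Derkachov, Sarkissian and Spiridonov \cite{DSS} connected these objects by a chain of three limits. First $p,q\to1$ \cite{Rains}, then the parameters are shifted to infinity, which gives $J_h$ \cite{BRS}, and finally $b=\ii+\delta$ with $\delta\to0^+$, which gives $\cJ$. The last step applies to the integrand an asymptotic formula found in \cite{BMS} and proved on compact sets in \cite{SS}, and it comes without an error estimate. Bounds along the whole contour for $b\to\ii$ were obtained later by Belousov, Sarkissian and Spiridonov \cite{BSS}, who used them to derive complex Euler integrals. Complex gamma functions also arise from integrals attached to lens spaces of growing order \cite{Kels,EGJM}. In all derivations from the $V$-function itself known to us, one has $p,q\to1$ and $b^2\to-1$.

In this paper, we show that neither restriction is needed. Theorem \ref{T1} states that, whenever $(p,q)$ approaches the curve $p^rq^s=1$ of the unit torus non-tangentially,
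$$
V=\cN\,\big(\cJ+O(\ell^{-2})\big).
$$
Here $\cN$ is explicit, and $\ell$ measures the distance from other multiplicative relations among the parameters. The iterated limit of \cite{DSS} is one way of making $\ell$ large for $r=s=1$. Another is to let $p=\bar q$ tend radially to any point of the unit circle that is not a root of unity.

For the modular double we obtain a statement with no hypothesis on the way of approach. By Theorem \ref{T2}, for coprime $r,s$,
$$
\big(2\pi(rb+s/b)\big)^3J_h=\pm\cJ+O(H^{-2}),\qquad H=\frac{\im b^2}{|rb^2+s|^2},
$$
with a constant independent of $r$ and $s$. The conditions $\ell\to\infty$ and $H\to\infty$ are necessary as well as sufficient, and the exponent $2$ cannot be increased by any change of normalization (Theorem \ref{T3}). In the elliptic case our constants depend on $r,s$. We also do not obtain a criterion for tangential approach there, but only show that $\ell\to\infty$ is then insufficient.

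Controlling ratios of elliptic gamma functions by theta functions along the whole contour is the method of Rains \cite{Rains}, and the splitting of the eight parameters into two groups is that of \cite{BRS,DSS}. The new point is to make the estimates uniform in the underlying lattice. The product formula of Lemma \ref{L3} is of the same kind as those of Narukawa \cite{Nar} and of Arabi Ardehali and Rosengren \cite{AR}.

\section{Complex $6j$-symbols and their contours}

Let $\N=\{0,1,2,\ldots\}$. The arguments of the complex gamma function form the group
$$
G=\{w=(w^+,w^-)\in\CC^2:\ n(w):=w^+-w^-\in\Z\},
$$
a disjoint union of complex lines. We identify $x\in\CC$ with $(x,x)$ and put $\|w\|=\max|w^\pm|$, $\langle w\rangle=1+\|w\|$, $dw=dw^\pm$. The function $\bG(w)=\Gamma(w^+)/\Gamma(1-w^-)$ has simple poles on $-\N^2$ and simple zeros on $1+\N^2$. It satisfies
\begin{equation}\label{cg}
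\begin{gathered}
\bG(w+(1,0))=w^+\bG(w),\qquad \bG(w+(0,1))=-w^-\bG(w),\\
\bG(w)\bG(1-w)=(-1)^{n(w)},\qquad \bG(w^-,w^+)=(-1)^{n(w)}\bG(w^+,w^-).
\end{gathered}
\end{equation}

Take $\alpha_a,\beta_a\in G$, $a=1,\ldots,4$, with $\sum_a(\alpha_a+\beta_a)=2$. Let $\cU$ be the set of such parameters with $\alpha_a+\beta_{a'}\notin-\N^2$ for all $a,a'$. On $\cU$ we define
\begin{equation}\label{J}
\cJ=\sum_{N\in\Z}\int_{n(w)=N}\prod_{a=1}^4\bG(\alpha_a+w)\bG(\beta_a-w)\frac{dw}{2\pi\ii},
\end{equation}
where the contours go upwards, leaving the points $-\alpha_a-\N^2$ on the left and $\beta_a+\N^2$ on the right. This is the function $\cJ_{cr}$ of \cite[Section 6]{DSS}. The $6j$-symbol for the principal series of $SL(2,\CC)$ equals $\cJ$ times a constant and a ratio of four complex gamma functions, and its parameters lie in $\cU$ \cite[Section 2]{DSS}.

Throughout, $(\alpha,\beta)$ varies in a compact set $\mathcal K\subset\cU$. The letters $c$ and $C$ denote small and large positive constants, and $\varsigma=(-1)^{\sum_an(\beta_a)}$.

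We shall need inclined contours. Fix $\kappa>0$ and consider additive functions $\varphi:G\to\R$ such that
\begin{equation}\label{phi}
\varphi(x)=\re(\eta x)\ \ (x\in\CC),\quad|\eta|=1,\qquad \varphi(1,0)\ge\kappa,\quad \varphi(0,1)\ge\kappa.
\end{equation}
The basic example is $\varphi_0(w)=\re(w^++w^-)/2$. If $v+(j,k)=y\in\CC$ with integers $j,k$ satisfying $jk\ge0$, then $\kappa(|j|+|k|)\le|y|+|\varphi(v)|$. Therefore
\begin{equation}\label{cone}
\|v\|\le(1+\kappa^{-1})(|y|+|\varphi(v)|).
\end{equation}
In particular, this holds for $y=v^+$ and $y=v^-$.

We call $A,B\in G^6$ a \emph{balanced pair} if $\sum A_a=\sum B_a$. To such a pair we attach
$$
\bR(w)=\prod_{a=1}^6\frac{\bG(w+A_a)}{\bG(w+B_a)},\qquad
\varkappa_\pm=\frac12\sum_a\big((A_a^\pm)^2-(B_a^\pm)^2\big),
$$
and the integers
\begin{equation}\label{kl}
k=\frac12\sum_a\big(n(A_a)^2-n(B_a)^2\big),\qquad l=\frac16\sum_a\big(n(A_a)^3-n(B_a)^3\big).
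\end{equation}
For bounded $A,B$, Stirling's formula gives
\begin{equation}\label{St}
\log\bR(w)=\frac{\varkappa_+}{w^+}+\frac{\varkappa_-}{w^-}+O(T^{-2})
\end{equation}
in two regions. The first is $\varphi(w)=O(1)$, $T=\|w\|\ge C$. Indeed, for $n(w)\ge0$ the numbers $\re(\eta w^+)$ and $\re(-\eta w^-)$ are bounded below, and $\re\eta\ge2\kappa$. Hence $w^+$ and $-w^-$ avoid a fixed sector around the negative axis, and by \eqref{cone} they are of order $T$. For $n(w)<0$ we use the last relation in \eqref{cg}. The second region is $T=|\im w^+|\ge C$, where gamma functions with arguments in the left half-plane are treated by the reflection formula.

Given $|t|\le1$, add to the set $\{\varphi>t\}$ the discs of radius $c$ around the points $\beta_a+\N^2$, and remove those around $-\alpha_a-\N^2$. Let $\cL$ be the boundary of the resulting domain, oriented upwards. It stays at distance at least $c$ from all these points and is straight for $\|w\|\ge C$. Its part in $\|w\|\le T$ has length $O(T^2)$ for $T\ge1$. On each line the integrand of \eqref{J} is $O(\|w\|^{-4})$ in closed sectors avoiding the real axis, so $\cL$ may serve as the contour in \eqref{J}.

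Only four balanced pairs will be used. For $\epsilon\in\{0,1\}^2$ they are
\begin{equation}\label{AB}
A=(\alpha_1,\ldots,\alpha_4,\epsilon,\epsilon),\qquad
B=(\epsilon-\beta_1,\epsilon-\beta_2,1-\beta_3,1-\beta_4,0,0).
\end{equation}
Given positive integers $r,s$, let $I=\{(i,j):0\le i<r,\ 0\le j<s\}$. A subscript $ij$ refers to the pair \eqref{AB} with $\epsilon=(\delta_{i0},\delta_{j0})$.

\begin{lemma}\label{L1}
Let $\bR$ correspond to \eqref{AB}, and let $\rho\ge C$. Suppose that $U_\pm(x)=\epsilon^\pm x^{-2}+u_\pm(x)$, where $u_\pm$ are holomorphic and $O(\rho^{-2})$ for $|x|\le2\rho$. Then
$$
\int_{\cL,\ \|w\|\le\rho}\bR(w)\big(1+O(\langle w\rangle\rho^{-2})\big)U_+(w^+)U_-(w^-)\frac{dw}{2\pi\ii}
=\epsilon^+\epsilon^-\varsigma\cJ+O(\rho^{-2}).
$$
\end{lemma}

\begin{proof}
Put $\Delta=\bR(w)(w^+)^{-2\epsilon^+}(w^-)^{-2\epsilon^-}$. By \eqref{cg}, its poles lie in the sets $-\alpha_a-\N^2$ and $\beta_a+\N^2$, and for $\epsilon=(1,1)$ it is $\varsigma$ times the integrand of \eqref{J}. Fix a large $M$. For $\|w\|\le M$ our integrand is $\epsilon^+\epsilon^-\Delta+O(\rho^{-2})$. For $M\le\|w\|\le\rho$ we have $|w^\pm|\asymp\|w\|$, $\bR=1+O(\|w\|^{-1})$ and $u_\pm(w^\pm)=u_\pm(0)+O(\|w\|\rho^{-3})$. The integrand is then
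$$
\epsilon^+\epsilon^-\Delta+\frac{\epsilon^+u_-(0)}{(w^+)^2}+\frac{\epsilon^-u_+(0)}{(w^-)^2}
+O\big(\rho^{-2}\|w\|^{-3}+\rho^{-3}\|w\|^{-1}\big).
$$
The last term contributes $O(\rho^{-2})$, and so does the part $\|w\|>\rho$ of \eqref{J}. The functions $(w^\pm)^{-2}$ have primitives $-1/w^\pm$. They are integrated over segments with $O(1)$ endpoints on $\|w\|=M$ and $O(\rho)$ endpoints on $\|w\|=\rho$, so their integrals are bounded.
\end{proof}

\section{The $p^rq^s\to1$ reduction of the $V$-function}\label{S3}

For $0<|p|,|q|<1$ we use the standard notation
$$
\Gamma(z)=\Gamma(z;p,q)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},\qquad
\theta(z;q)=(z;q)_\infty(q/z;q)_\infty,
$$
and $\Gamma(tz^{\pm1})=\Gamma(tz)\Gamma(t/z)$. For $\prod_{a=1}^8t_a=p^2q^2$ the $V$-function is
$$
V=\frac{(p;p)_\infty(q;q)_\infty}{4\pi\ii}\oint\frac{\prod_{a=1}^8\Gamma(t_az^{\pm1})}{\Gamma(z^{\pm2})}\frac{dz}z,
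$$
where the contour encloses the poles $t_ap^iq^j$, $i,j\ge0$, and not their inverses.

Fix $r,s\ge1$, put $P=p^r$, $Q=q^s$, $PQ=e^{-h}$, and assume the non-tangency condition
\begin{equation}\label{nt}
-\log|P|\ge\kappa|h|,\qquad-\log|Q|\ge\kappa|h|.
\end{equation}
The homomorphism $E:G\to\CC^*$ given by
$$
E(w)=P^{n(w)}e^{-hw^-}=Q^{-n(w)}e^{-hw^+}
$$
plays the role of $P^{w^+}Q^{w^-}$, and $\varphi(w)=-\log|E(w)|/|h|$ satisfies \eqref{phi}. Let $L$ be the least norm of a non-zero element of $\ker E$, and let $d(z)=\min\{\|w\|:E(w)=z\}$. Take $\xi$ on the unit circle, put $\zeta=\xi^2$, and define
$$
\ell=\min\Big\{L,\ \min_{(i,j)\in I\setminus\{0\}}d(p^iq^j),\ \min_{(i,j)\in I}d(\zeta p^iq^j)\Big\}.
$$
We choose the parameters $t_a=\xi x_a$ and $t_{a+4}=y_a/\xi$, $a=1,\ldots,4$, where
$$
x_a=E(\alpha_a),\qquad y_{1,2}=E(\beta_{1,2}),\qquad y_{3,4}=pq\,E(\beta_{3,4}-1).
$$
Finally, let $\Phi(z)=\prod_{a=1}^4\Gamma(x_az)\Gamma(y_a/z)$ and
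$$
\cN=\frac{\varsigma\,\Phi(\zeta)}{h^3(p;p)_\infty^3(q;q)_\infty^3\,\Gamma(\zeta^{\pm1})}
\prod_{(i,j)\in I}P^{l_{ij}}(-p^iq^j)^{k_{ij}}.
$$

\begin{theorem}\label{T1}
If \eqref{nt} holds and $\ell\ge C$, then
$$
V=\cN\,\big(\cJ+O(\ell^{-2})\big),
$$
where the constants depend only on $r,s,\kappa$ and $\mathcal K$.
\end{theorem}

For bounded $w$ and $h\to0$ we have $E(w)=P^{n(w)}(1+O(h))$. Also $L\le2\pi/|h|$. Hence $\ell\to\infty$ is equivalent to the conditions
\begin{equation}\label{crit}
\frac{h}{1-p^iq^j}\to0\quad\big((i,j)\in\Z^2\setminus\Z(r,s)\big),\qquad
\frac{h}{1-\zeta p^iq^j}\to0\quad\big((i,j)\in\Z^2\big).
\end{equation}
This gives the following special case.

\begin{corollary}
Let $|p_0|=|q_0|=1$, where $p_0$ is not a root of unity, and let $p_0^rq_0^s=1$ with $r,s\ge1$ minimal. Fix $\zeta\notin p_0^\Z q_0^\Z$. Then $V/\cN\to\cJ$ locally uniformly on $\cU$ as $(p,q)\to(p_0,q_0)$ with $|p-p_0|+|q-q_0|=O(\min(1-|p|,1-|q|))$.
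\end{corollary}

For example, take $p=\bar q=e^{2\pi\ii\vartheta-h/2}$ with $h>0$ and a quadratic irrational $\vartheta$, and $\xi=\ii$. Then $\ell\asymp h^{-1/2}$, and the error is $O(1-|p|)$.

For the proof we introduce
\begin{gather*}
W_q(z)=\sum_{m\in\Z}\frac{zq^m}{(1-zq^m)^2},\qquad Y_+=h^2W_Q,\qquad Y_-=h^2W_P,\\
Z_+(z)=\frac h2-hz\partial_z\log\theta(z;Q),\qquad Z_-(z)=\frac h2-hz\partial_z\log\theta(z;P).
\end{gather*}
Then $\partial_xZ_\pm(ze^{-hx})=-Y_\pm(ze^{-hx})$ and
\begin{equation}\label{Zper}
Z_\pm(1/z)=-Z_\pm(z),\quad Z_+(Qz)=Z_+(z)+h,\quad Z_-(Pz)=Z_-(z)+h.
\end{equation}
For a balanced pair we put
$$
R(z)=P^{-l}(-z)^{-k}\prod_{a=1}^6\frac{\Gamma(zE(A_a);P,Q)}{\Gamma(zE(B_a);P,Q)}.
$$
Let $\mathbb A$ be an annulus $|\log|z||\le M|h|$ with $M$ fixed. The next lemma is proved in Appendix \ref{AppA}.

\begin{lemma}\label{L2}
Assume \eqref{nt} and $L\ge C$. Then $|h|=O(L^{-2})$, and the following estimates hold.

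{\rm(a)} If $|x|\le cL$, $\|w\|\le cL$ and $E(w)\in\mathbb A$, then
$$
Y_\pm(e^{-hx})=x^{-2}+O(L^{-2}),\qquad R(E(w))=\bR(w)\big(1+O(\langle w\rangle L^{-2})\big).
$$

{\rm(b)} If $z\in\mathbb A$, $D=\min(d(z),L)\ge C$ and $|x|,\|w\|\le cD$, then
\begin{gather*}
Y_\pm(ze^{-hx})=O(d(z)^{-2}+|h|),\qquad Z_\pm(z)=O(D^{-1}),\\
Z_\pm(zE(w))=Z_\pm(z)+O(\|w\|D^{-2}),\\
R(z)=\exp\big(\varkappa_+Z_+(z)+\varkappa_-Z_-(z)+O(D^{-2})\big).
\end{gather*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{The kernel.} After the substitution $z\to z/\xi$, the kernel of $V$ is $\Phi(z)\Phi(\zeta/z)/\Gamma((z^2/\zeta)^{\pm1})$. Since $\Gamma(z)\Gamma(pq/z)=1$,
$$
\frac{\Phi(z)}{\Gamma(z^{\pm1})^2}
=\frac{\prod_a\Gamma(zE(\alpha_a))}{\Gamma(z)^2\prod_{a=3,4}\Gamma(zE(1-\beta_a))}\cdot
\frac{\Gamma(pqz)^2}{\prod_{a=1,2}\Gamma(pqzE(-\beta_a))}.
$$
The definition of $\Gamma$ gives
$$
\Gamma(z)=\prod_I\Gamma(p^iq^jz;P,Q),\qquad
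\Gamma(pqz)=\prod_I\Gamma(p^iq^jP^{\delta_{i0}}Q^{\delta_{j0}}z;P,Q).
$$
Therefore
\begin{equation}\label{fact}
\frac{\Phi(z)}{\Gamma(z^{\pm1})^2}=\Psi(z)\prod_IP^{l_{ij}}(-p^iq^jz)^{k_{ij}},\qquad
\Psi(z):=\prod_IR_{ij}(p^iq^jz).
\end{equation}
Next we use $1/\Gamma(z^{\pm1})=-z^{-1}\theta(z;p)\theta(z;q)$ and, for both bases, the Weierstrass identity
$$
W_q(x)-W_q(y)=(q;q)_\infty^4\,\frac{x\,\theta(xy;q)\theta(y/x;q)}{\theta(x;q)^2\theta(y;q)^2}.
$$
They yield the exact representation
\begin{equation}\label{exact}
\frac V\cN=\frac\varsigma2\oint\frac{\Psi(z)\Psi(\zeta/z)}{\Psi(\zeta)}\,U_+U_-\,\frac{dz}{2\pi\ii hz},
\end{equation}
where
\begin{align*}
U_+&=h^2\big(W_q(z)-W_q(\zeta/z)\big)=\sum_{j=0}^{s-1}\big(Y_+(q^jz)-Y_+(q^j\zeta/z)\big),\\
U_-&=h^2\big(W_p(z)-W_p(\zeta/z)\big)=\sum_{i=0}^{r-1}\big(Y_-(p^iz)-Y_-(p^i\zeta/z)\big).
\end{align*}

\emph{The contour.} We call the $2rs$ points $z_{ij}=p^{-i}q^{-j}$ and $\zeta/z_{ij}$, $(i,j)\in I$, the centres. Reducing exponents modulo $r$ and $s$ shows that the ratio of any two of them has $d\ge\ell-1$. Put $\rho=c\ell$. The neighbourhoods $\{z_0E(w):\|w\|\le\rho\}$ of the centres $z_0$ are disjoint, and $w$ is a coordinate on each of them.

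The inner poles of $\Phi$ lie in the sets $z_{ij}E(\beta_a+\N^2)$, and the outer ones in $z_{ij}E(-\alpha_a-\N^2)$. By \eqref{nt}, those which lie in $\mathbb A$ or on the wrong side of the unit circle have $w=O(1)$. The poles of $\Phi(\zeta/z)$ are their images under $z\to\zeta/z$. We may therefore take as the contour the unit circle, modified near each $z_{ij}$ into a contour $\cL$ with $t=\log|z_{ij}|/|h|$, and modified symmetrically near $\zeta/z_{ij}$. The neighbourhoods of $z_{ij}$ and $\zeta/z_{ij}$ then contribute equally. The positive direction on the circle is downwards in $w$, so the measure in \eqref{exact} becomes $dw/2\pi\ii$ on $\cL$.

\emph{The neighbourhoods.} Let $z=z_{ij}E(w)$. We apply Lemma \ref{L2}(a) to $R_{ij}(E(w))$ and Lemma \ref{L2}(b) to all the other factors. This gives
$$
\frac{\Psi(z)\Psi(\zeta/z)}{\Psi(\zeta)}=C_{ij}\,\bR_{ij}(w)\big(1+O(\langle w\rangle\ell^{-2})\big)
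$$
with bounded constants $C_{ij}$, where $C_{00}=\prod_{I\setminus\{0\}}R_{ij}(p^iq^j)$.

The involution $(i,j)\to(i',j')=(-i\bmod r,\,-j\bmod s)$ preserves $\epsilon$, and $p^{i'}q^{j'}=E(1-\epsilon)/(p^iq^j)$. Hence $Z_\pm(p^{i'}q^{j'})=-Z_\pm(p^iq^j)+O(\ell^{-2})$ for $(i,j)\ne0$. The terms of order $\ell^{-1}$ in $\log C_{00}$ therefore cancel, and $C_{00}=1+O(\ell^{-2})$.

By periodicity, $U_\pm$ depends only on $w^\pm$. A term of $U_+$ is singular at $w^+=0$ only if $i=0$, and then there is exactly one such term. The same holds for $U_-$ and $j=0$. By Lemma \ref{L2}, the functions $U_\pm$ satisfy the assumptions of Lemma \ref{L1} with $\epsilon=(\delta_{i0},\delta_{j0})$. Thus the neighbourhoods contribute $\cJ+O(\ell^{-2})$ to \eqref{exact}.

\emph{The rest of the circle.} Here $T(z):=\min_{z_0}d(z/z_0)>\rho$. By Lemma \ref{L2}(b), the integrand is $O(T^{-4}+|h|^2)$. With respect to $|dz/hz|$, the circle has length $2\pi/|h|$ and the set $\{T\le T_0\}$ has length $O(T_0^2)$. This part of the integral is therefore $O(\rho^{-2}+|h|)=O(\ell^{-2})$.
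\end{proof}

\section{The $b^2\to-s/r$ reduction for the modular double}\label{S4}

For $\im(\omega_1/\omega_2)>0$ the hyperbolic gamma function is
$$
\gamma(x)=\gamma^{(2)}(x;\omega_1,\omega_2)=e^{-\frac{\pi\ii}2B_{2,2}(x)}
\frac{(e^{2\pi\ii(x-\omega_2)/\omega_1};e^{-2\pi\ii\omega_2/\omega_1})_\infty}
{(e^{2\pi\ii x/\omega_2};e^{2\pi\ii\omega_1/\omega_2})_\infty},
$$
where $\omega_1\omega_2B_{2,2}(x)=(x-\frac{\omega_1+\omega_2}2)^2-\frac{\omega_1^2+\omega_2^2}{12}$. We use the following standard properties \cite{Ruij}. The function is invariant under a common scaling of $x,\omega_1,\omega_2$, and its poles are $-\N\omega_1-\N\omega_2$. It satisfies
\begin{gather*}
\gamma(x+\omega_{1,2})=2\sin\frac{\pi x}{\omega_{2,1}}\,\gamma(x),\qquad\gamma(x)\gamma(\omega_1+\omega_2-x)=1,\\
\gamma(x)=\prod_I\gamma^{(2)}(x+i\omega_1+j\omega_2;r\omega_1,s\omega_2).
\end{gather*}
Finally, $\gamma(x)\sim e^{\mp\frac{\pi\ii}2B_{2,2}(x)}$ when $\pm x\to\infty$ strictly inside the sector spanned by $\omega_1$ and $-\omega_2$.

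Let $\omega_1=b$, $\omega_2=1/b$ with $\re b>0$, $\im b>0$. Up to a product of hyperbolic gamma functions, the $6j$-symbol of the modular double is \cite{PT}
$$
J_h=\int_{-\ii\infty}^{\ii\infty}\prod_{a=1}^4\gamma(\nu_a+z)\gamma(\mu_a-z)\frac{dz}\ii,\qquad
\sum_a(\mu_a+\nu_a)=2(\omega_1+\omega_2),
$$
where the contour separates the two families of poles. For coprime $r,s\ge1$ we put $[w]=r\omega_1w^++s\omega_2w^-$ and choose
$$
\nu_a=[\alpha_a],\qquad\mu_{1,2}=[\beta_{1,2}],\qquad\mu_{3,4}=\omega_1+\omega_2+[\beta_{3,4}-1].
$$

\begin{theorem}\label{T2}
Let $\varepsilon=rb+s/b$, $H=\im b^2/|rb^2+s|^2$ and $K=\sum_Ik_{ij}$. If $H\ge C$, then
$$
J_h=\frac{(-1)^K\varsigma}{(2\pi\varepsilon)^3}\big(\cJ+O(H^{-2})\big),
$$
where the constants depend only on $\mathcal K$.
\end{theorem}

For $r=s=1$ and $b=\ii+\delta$ we have $\varepsilon\sim2\delta$ and $H\sim1/(2\delta)$, and we recover the limit of \cite[Section 3]{DSS}. For other fixed $r,s$ we obtain a limit at every negative rational $b^2$. This includes the central charges $1+6(b+1/b)^2=1-6(r-s)^2/(rs)$ of all minimal models. Uniformity in $r,s$ also gives access to irrational points.

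\begin{corollary}
Let $\vartheta>0$ be irrational. There is a sequence of triples $(b,r,s)$ with $b^2\to-\vartheta$ non-tangentially and $H\to\infty$ if and only if the partial quotients of $\vartheta$ are unbounded. In particular, $J_h$ degenerates to $\cJ$ along such a sequence for almost every $\vartheta$.
\end{corollary}

\begin{proof}
Put $y=\im b^2$ and $\delta=|\vartheta-s/r|$. In a non-tangential sector, $H\asymp y/(r^2(y+\delta)^2)$. The maximum of this expression is $1/(4r^2\delta)$, attained at $y=\delta$. Finally, $\inf r^2\delta=0$ exactly when the partial quotients are unbounded.
\end{proof}

From now on we divide all arguments and periods by $\varepsilon$. Then
$$
r\omega_1+s\omega_2=1,\qquad\omega_1\omega_2=\varepsilon^{-2},\qquad\im\omega_1=sH,\qquad\im\omega_2=-rH.
$$
The kernel of $[\,\cdot\,]:G\to\CC$ is generated by $\lambda=(\Omega_2,-\Omega_1)$, where $\Omega_1=r\omega_1$ and $\Omega_2=s\omega_2$.

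\begin{lemma}\label{L3}
For every balanced pair,
$$
\prod_{a=1}^6\frac{\gamma^{(2)}(x+[A_a];\Omega_1,\Omega_2)}{\gamma^{(2)}(x+[B_a];\Omega_1,\Omega_2)}
=(-1)^k\lim_{M\to\infty}\prod_{|N|\le M}\bR(x+N\lambda).
$$
\end{lemma}

\begin{proof}
The limit exists by \eqref{St}, and the two sides have the same zeros and poles. In $G$ we have $\Omega_1=(1,0)-\lambda$. By \eqref{cg} and Euler's product for the sine, the shift $x\to x+\Omega_1$ multiplies both sides by
$$
\prod_a\frac{\sin(\pi(x+A_a^+)/\Omega_2)}{\sin(\pi(x+B_a^+)/\Omega_2)}.
$$
The shift by $\Omega_2=(0,1)+\lambda$ is similar. Hence the quotient of the two sides is an entire elliptic function, that is, a constant.

Take $\re\Omega_1=1/2$ and $x\to\ii\infty$ on the imaginary axis. Then $\varphi_0(x+N\lambda)=0$ and $\sum_N\|x+N\lambda\|^{-2}\to0$. For each side, the product of its values at $x$ and $-x$ tends to $1$. This follows from \eqref{St} on the right and from the asymptotics of $\gamma^{(2)}$ on the left. Thus the constant is $\pm1$. By analyticity it depends only on the integers $n(A_a),n(B_a)$, so we may assume $A_a^-=B_a^-=0$. In that case we use
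$$
\frac{\gamma^{(2)}(x+n\Omega_1;\Omega_1,\Omega_2)}{\gamma^{(2)}(x;\Omega_1,\Omega_2)}=\prod_{j=0}^{n-1}(-1)^j\,2\sin\frac{\pi(x+j)}{\Omega_2},
$$
where for $n<0$ the product means the inverse of $\prod_{j=n}^{-1}$. The signs combine to $(-1)^k$, and the identity reduces to Euler's product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{The kernel.} Every $m\in\Z$ has a unique representation $m=si-rj-rsN$ with $(i,j)\in I$ and $N\in\Z$. Put $T_+=-\omega_2/r$, $T_-=\omega_1/s$ and
\begin{equation}\label{vm}
v_m=i\omega_1+j\omega_2+N\lambda=(mT_++i/r,\ mT_-+j/s).
\end{equation}
Here $n(v_m)=N$ and $T_\pm=X_\pm+\ii H$, with $X_\pm$ real and $X_--X_+=1/(rs)$. We write $\bR_m=\bR_{ij}$. For this pair, $\epsilon^+=1$ exactly when $r\mid m$, and $\epsilon^-=1$ exactly when $s\mid m$.

We factorize the integrand as in \eqref{fact}, apply Lemma \ref{L3}, and use $1/(\gamma(x)\gamma(-x))=-4\sin(\pi x/\omega_1)\sin(\pi x/\omega_2)$. The result is
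\begin{equation}\label{hex}
(-1)^K(2\pi\varepsilon)^3J_h=\int\Psi\,U_+U_-\frac{dx}{2\pi\ii},\qquad\Psi=\prod_{m\in\Z}\bR_m(x+v_m),
\end{equation}
where the product is taken symmetrically and
\begin{align*}
U_+&=\frac{\pi^2}{\omega_2^2\sin^2(\pi x/\omega_2)}=\sum_{r\mid m}(x+v_m^+)^{-2},\\
U_-&=\frac{\pi^2}{\omega_1^2\sin^2(\pi x/\omega_1)}=\sum_{s\mid m}(x+v_m^-)^{-2}.
\end{align*}

In the strip $S_m=\{|\im x+mH|\le H/2\}$ we use the coordinate $w=x+v_m$. Then $x+v^\pm_{m+n}=w^\pm+nT_\pm+O(1)$, with a real error term. The second case of \eqref{St} gives
$$
\log\frac{\Psi}{\bR_m(w)}=\sum_\pm f_\pm(w^\pm)+O(H^{-2}),\qquad
f_\pm(y)=\sum_{n\ne0}\frac{\varkappa_{\pm,m+n}}{y+nT_\pm}.
$$
The coefficient $\varkappa_{+,m+n}$ depends only on whether $r\mid m+n$, and $\varkappa_{-,m+n}$ only on whether $s\mid m+n$. Hence $f_\pm$ is a combination, with bounded coefficients, of two cotangent series over arithmetic progressions, with the term $n=0$ omitted.

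We have $|\pi\cot\pi y|\le C(1+1/\operatorname{dist}(y,\Z))$, and the same bound with $\Z\setminus\{0\}$ holds for $\pi\cot\pi y-1/y$. Thus $f_\pm=O(H^{-1})$ for $|\im y|\le H/2$. Termwise differentiation gives $f_\pm'=O(H^{-2})$. Also $f_\pm(0)=0$ if $i=j=0$, by symmetry. Consequently $\Psi=O(|\bR_m(w)|)$ in $S_m$, and
\begin{equation}\label{hloc}
\Psi=C_{ij}\bR_{ij}(w)\big(1+O(\langle w\rangle H^{-2})\big),\qquad\|w\|\le\rho:=H/4,
\end{equation}
where the constants $C_{ij}$ are uniformly bounded and $C_{00}=1$.

\emph{The contour.} In $S_m$ the two families of poles lie in $w\in-\alpha_a-\N^2$ and $w\in\beta_a+\N^2$. We cross $S_m$ along the contour $\cL$ built from $\varphi_0$ and $t=0$, and join these crossings by horizontal segments on the boundaries of the strips. This staircase goes to infinity in the directions $\pm(T_++T_-)$. These lie strictly inside the two sectors where the integrand decays exponentially, so the contour is admissible. For fixed $(i,j)$ and all $N$, the crossings form the part $|\im w^\pm|\le H/2$ of $\cL$.

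\emph{The parts with $\|w\|\le\rho$.} The function $U_+$ depends only on $w^+$ and $i$. For $|w^+|\le2\rho$,
$$
U_+=\delta_{i0}(w^+)^{-2}+O(\sigma_iH^{-2}),\qquad\sigma_i=\sum_{n\ne0,\ r\mid si+n}n^{-2}.
$$
The same holds for $U_-$ with numbers $\sigma_j'$, and $\sum\sigma_i=\sum\sigma'_j=\pi^2/3$. We apply Lemma \ref{L1} and \eqref{hloc} for each $(i,j)$, after dividing $U_+$ by $\sigma_i$ if $i\ne0$ and $U_-$ by $\sigma'_j$ if $j\ne0$. Summing over $I$ gives the contribution $\varsigma\cJ+O(H^{-2})$ to \eqref{hex}, uniformly in $r,s$.

\emph{The remaining vertical parts.} On all remaining parts of the contour, $\Psi=O(1)$ by \eqref{St}, and $|w^\pm|\ge H/4$. For fixed $w$ we therefore have
$$
\sum_I|U_+U_-|\le CF_+(w^+)F_-(w^-),\qquad F_\pm(y)=\sum_{n\in\Z}(H+|y+nT_\pm|)^{-2}.
$$
Put $a_n=H(1+|n|)$. On the vertical parts, $w^\pm=\pm N/2+\ii y$ with $|y|\le H/2$. As a sequence in $N$, the $n$-th term of $F_\pm$ has square norm $O(a_n^{-3})$, so $F_\pm$ has norm $O(H^{-3/2})$. By the Cauchy--Schwarz inequality these parts contribute $O(H\cdot H^{-3})$.

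\emph{The horizontal parts.} Here $w^\pm=t\pm N/2+\ii H/2$ with $|t|\le|X|+1$, where $X=(X_++X_-)/2$. Let $\mathsf P_a(t)=a/(a^2+t^2)$. The $n$-th term of $F_\pm$ is at most $Ca_n^{-1}\mathsf P_{a_n}(t\pm N/2+nX_\pm)$. We compare the sum over $N$ with an integral and use $\mathsf P_a*\mathsf P_{a'}=\pi\mathsf P_{a+a'}$. The contribution is then bounded by
$$
C\sum_{n,n'}\frac1{a_na_{n'}}\int_{|t|\le|X|+1}\mathsf P_{a_n+a_{n'}}(2t+nX_++n'X_-)\,dt.
$$
By symmetry we may assume $|n|\le|n'|$. For $2^g\le1+|n'|<2^{g+1}$ the kernel is at most $C\mathsf P_{2^gH}$. For fixed $n$, the sum of the integrals over this range of $n'$ is $O(1)$. Indeed, for $|X|\ge2$ the shifted intervals have bounded overlap, and for $|X|<2$ each integral is $O(2^{-g})$. The total is $O(H^{-2}\sum_{g\ge0}(g+1)2^{-g})=O(H^{-2})$.
\end{proof}

\section{Necessity of the conditions}

Consider a sequence of data as in Section \ref{S3} or \ref{S4}. By a \emph{normalization} we mean a sequence of functions of $(\alpha,\beta)$ which, on each bounded set, are eventually holomorphic and free of zeros.

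\begin{theorem}\label{T3}
Along a sequence satisfying \eqref{nt} with fixed $r,s,\kappa$, some normalization of $V$ converges to $\cJ$ locally uniformly on $\cU$ if and only if $\ell\to\infty$. Along an arbitrary sequence $(b,r,s)$, the same holds for $J_h$ if and only if $H\to\infty$. For $r=s=1$ there are sequences with $\ell\to\infty$, respectively $H\to\infty$, for which no normalization gives the error $o(\ell^{-2})$, respectively $o(H^{-2})$.
\end{theorem}

\begin{proof}
Sufficiency has been proved, and the last statement is checked in Appendix \ref{AppB}. For necessity, it is enough to find poles in a fixed compact subset of $\cU$ for infinitely many terms of the sequence.

Poles of $V$ can lie only on the hypersurfaces $t_at_{a'}p^iq^j=1$, $i,j\ge0$, where the contour is pinched. The residue at $t_1t_5=1$ is a non-zero constant times $\prod_{a\ne1,5}\Gamma(t_1t_a)\Gamma(t_5t_a)$. It has a pole at $t_1t_ap^iq^j=1$ for each $a\ne1,5$. No third hypersurface passes through a generic point of this intersection, so $t_1t_ap^iq^j=1$ is a true polar divisor of $V$. Likewise, the residue of $J_h$ at $\nu_1+\mu_1=0$ is proportional to $\prod_{a\ge2}\gamma(\nu_1+\mu_a)\gamma(\mu_1+\nu_a)$. Hence $J_h$ has poles for all $\alpha_1+\beta_2\in-v_m-\N^2$.

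Suppose that $\ell$ is bounded along a subsequence. Passing to a further subsequence, we are in one of three cases.
\begin{enumerate}
\item One has $\zeta p^iq^j=E(v)$ with convergent $v$. Then $V$ has a pole at $\alpha_1+\alpha_2=-v$.
\item $L$ is bounded. Taking multiples if necessary, we find $v\in\ker E$ with a non-zero limit, and we choose the sign so that this limit is not in $\N^2$. Then $V$ has a pole at $\alpha_1+\beta_2=-v$.
\item $L\to\infty$ and $p^iq^j=E(v)$ with bounded $v$ and $(i,j)\in I\setminus\{0\}$. Then $rsv-(si,rj)\in\ker E$ is eventually zero. Thus $v=(i/r,j/s)\notin\N^2$, and again $V$ has a pole at $\alpha_1+\beta_2=-v$.
\end{enumerate}
In each case the limiting hyperplane meets the open set $\cU$, as required.

Now suppose that $H$ is bounded. Among the integers $m\ne0$ with $m(X_++X_-)\le0$, take one of least modulus for which $\max(|m|H,-mX_+,-mX_-)\ge3$. If $|m|=1$, then $mX_\pm\le1/2$. Otherwise the maximum is less than $6$, and $mX_\pm\le-mX_\mp<6$. By \eqref{vm}, the imaginary parts of $v_m^\pm$ are bounded and the real parts are bounded above. Adding an element of $\N^2$, we move each real part that is less than $-2$ into $[-2,-1)$. The resulting point $v$ is bounded and lies at distance at least $1$ from $\N^2$, and $J_h$ has a pole at $\alpha_1+\beta_2=-v$.
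\end{proof}

Condition \eqref{nt} cannot be omitted from Theorem \ref{T1}. Take $r=s=1$, $\zeta=-1$, $p=e^{-h\omega}$ and $q=e^{-h(1-\omega)}$, where $\omega=M+\ii$ with a large integer $M$. Let $h\to0$ along a ray on which $|p|,|q|<1$. Then $\ell\to|\omega|$, which is arbitrarily large. However, $E(\ii)p^{M-1}q^M=1$, so $V$ always has a pole at $\alpha_1+\beta_2=\ii$.

\appendix

\section{Details of the uniform asymptotic estimates}\label{AppA}

Here we prove Lemma \ref{L2}. For the theta functions we treat the index $+$, the other one being symmetric.

Let $\Lambda=\{x:e^{-hx}\in Q^\Z\}$, the set of first components of $\ker E$. Choose a reduced basis $\omega,\omega\tau$ of this lattice, so that $\im\tau\ge\sqrt3/2$. By \eqref{cone}, $|\omega|\asymp L$. The covolume is $|\omega|^2\im\tau=2\pi|\log|Q||/|h|^2\asymp1/|h|$, whence $|h|=O(L^{-2})$.

For $z=e^{-hx}$ and $y=x/\omega$ we have the classical relation
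$$
Z_+(z)-h\frac{\log|z|}{\log|Q|}=\frac1\omega\Big(\frac{\theta_1'}{\theta_1}(y|\tau)+2\pi\ii\frac{\im y}{\im\tau}\Big).
$$
Indeed, the difference of the two sides is harmonic, $\Lambda$-periodic and odd. Reduce $x$ modulo $\Lambda$ so that $|\im y|\le\frac12\im\tau$. In the expansion
$$
\frac{\theta_1'}{\theta_1}(y|\tau)=\pi\cot\pi y+4\pi\sum_{m\ge1}\frac{\sin2\pi my}{e^{-2\pi\ii m\tau}-1}
$$
the series and its derivative are then $O(e^{-\pi\im\tau})$. Using the relation above and its $\partial/\partial x$-derivative, we get
$$
Y_+(z)=\frac{\pi^2}{\omega^2\sin^2\pi y}+O(|h|),\qquad
Z_+(z)=\frac\pi\omega\cot\pi y+O(L^{-1}),
$$
the first for all $z$ and the second for $z\in\mathbb A$. For $z\in\mathbb A$, inequality \eqref{cone} gives $d(z)\le C(1+\operatorname{dist}(x,\Lambda))$. The stated bounds on $Y_\pm$ and $Z_\pm(z)$ follow. Integrating the bounds on $Y_\pm$ and using \eqref{Zper}, we obtain the estimate for $Z_\pm(zE(w))$, and also
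\begin{equation}\label{Zloc}
Z_\pm(E(w))=1/w^\pm+O(\|w\|L^{-2}),\qquad\|w\|\le cL.
\end{equation}

We turn to $R(z)$. Put
$$
F(x)=\Gamma(ze^{-hx};P,Q),\quad F_+(x)=\theta(ze^{-hx};Q),\quad F_-(x)=\theta(e^{hx}/z;P),
$$
so that $F(x+1)=F(x)F_+(x)F_-(x)$. For $v\in G$ define
$$
\widetilde F(v)=F(v^-)\prod_{j=0}^{n(v)-1}F_+(v^-+j),
$$
with the same convention for negative $n(v)$ as before. The relations $\Gamma(Pz;P,Q)=\theta(z;Q)\Gamma(z;P,Q)$ and $\theta(Q^{-j}z;Q)=(-z)^jQ^{-j(j+1)/2}\theta(z;Q)$ give, for bounded $v$ and $n=n(v)$,
$$
\Gamma(zE(v);P,Q)=e^{O(h)}(-z)^{(n^2-n)/2}P^{(n^3-n)/6}\,\widetilde F(v).
$$
In view of \eqref{kl}, it follows that
\begin{equation}\label{red}
R(z)=e^{O(h)}\prod_a\widetilde F(A_a)/\widetilde F(B_a).
\end{equation}

Consider case (b), with $x$ bounded. Counted with multiplicity, the poles and zeros of $F$ are the points $x=-y$, where $y=v+(j,k)\in\CC$ and $E(v)=z$. Here $j,k\ge0$ for poles and $j,k<0$ for zeros. The partial fraction expansion for $f=\log F$ is
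$$
f^{(4)}(x)=6\sum_{\rm poles}(x+y)^{-4}-6\sum_{\rm zeros}(x+y)^{-4}.
$$
For a given $v$, the numbers $y$ are distinct elements of $v^++\Z$, and $|y|\ge c\|v\|$ by \eqref{cone}. They contribute $O(\|v\|^{-3})$. The components $v^+$ form a coset of $\Lambda$ and satisfy $|v^+|\ge cD$. Summing over them gives $f^{(4)}=O(D^{-3})$.

For $g_\pm=\log F_\pm$ we know that $g_\pm''=O(D^{-2})$ and $g_\pm'=Z_\pm(z)+O(D^{-2})$. Differentiating $f(x+1)-f(x)=g_+(x)+g_-(x)$ twice, we find $f'''=O(D^{-2})$. Differentiating it once, we then find $f''=Z_+(z)+Z_-(z)+O(D^{-2})$. By Taylor's formula, $\log\widetilde F(v)$ is an affine function of $v$ plus
$$
\tfrac12(v^+)^2Z_+(z)+\tfrac12(v^-)^2Z_-(z)+O(D^{-2}).
$$
The affine part cancels in \eqref{red}, which proves (b).

In case (a), put $z=E(w)$ and divide $F,F_+,F_-$ by $\bG(w+x)$, $w^++x$ and $-w^--x$, respectively. By \eqref{cg}, this preserves the difference equation and divides $\widetilde F(v)$ by $\bG(w+v)$. It removes exactly the zeros and poles coming from $v=w$. All other $v$ have $\|v\|\ge L/2$, so now $f^{(4)}=O(L^{-3})$. Moreover, $g''_\pm=O(L^{-2})$, and $g'_\pm=O(\langle w\rangle L^{-2})$ by \eqref{Zloc}. The same argument shows that the new $\log\widetilde F(v)$ is affine up to $O(\langle w\rangle L^{-2})$, which proves (a).

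\section{A check of the error terms}\label{AppB}

We prove the last statement of Theorem \ref{T3} by following the zeros of a residue, which do not depend on the normalization. Let $r=s=1$, $n(\alpha_1)=-1$ and $n(\alpha_2)=1$, and let $n$ vanish on the other parameters. Consider the polar hyperplane $\alpha_1+\beta_1=(-1,0)$. On it we fix $\alpha_1^+=\beta_1^+=-1/2$ and put
$$
u_a=\alpha_1^++\beta_a^+,\qquad u_a'=\beta_1^++\alpha_a^+\qquad(a=2,3,4),
$$
so that $\sum(u_a+u_a')=0$. We work near the point
\begin{equation}\label{pt}
u=\ii(1,6,6),\qquad u'=-\ii(2,2,9),
\end{equation}
through which no other polar hyperplane passes. At this point $\prod u_a'/u_a=-1$ and $\sum(u_a'^2-u_a^2)=-16$.

The contour is pinched only at $w=\beta_1$ and $w=\beta_1+(1,0)$ and, for $V$, at the two mirror points. Each residue is therefore a sum of two terms, the first of which is finite and non-zero near \eqref{pt}. We divide by the first term and use the difference equations of the gamma functions. For $\cJ$, $J_h$ and $V$ this leaves, respectively,
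$$
S=1+\prod_{a=2}^4\frac{u_a'}{u_a},\qquad
1+\prod_{a=2}^4\frac{\sin(\pi u_a'/\omega_2)}{\sin(\pi u_a/\omega_2)},\qquad
1-\frac{t_1}{t_5}\prod_{a\ne1,5}\frac{\theta(t_5t_a;q)}{\theta(t_1t_a;q)}.
$$

For $J_h$ take $|b|=1$, so that $\omega_2=1/2-\ii H$, and let $H\to\infty$. For $V$ take $q=\bar p$, $h>0$ and $\zeta=e^{-h\mu}$ with $\mu\in\ii\R$. When $L\to\infty$ with $\mu$ fixed, eventually $\ell=|\mu|$. By \eqref{Zloc} and quasi-periodicity, the third expression then tends to
$$
1+\prod_{a=2}^4\frac{u_a'(\mu-u_a)}{u_a(\mu+u_a')}.
$$
Now let $|\mu|\to\infty$ sufficiently slowly. In both cases the expression has the form
$$
1+\Big(1+\chi\sum_a(u_a'^2-u_a^2)+o(\chi)\Big)\prod_a\frac{u_a'}{u_a},
$$
with $\chi=-\pi^2/(6\omega_2^2)$ for $J_h$ and $\chi=1/(2\mu^2)$ for $V$. Thus $|\chi|\asymp H^{-2}$ or $|\chi|\asymp\ell^{-2}$. By Hurwitz's theorem, this expression has zeros tending to \eqref{pt}, and at these zeros $S=-16\chi+o(\chi)$.

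Suppose that a normalization of $V$ or $J_h$ differed from $\cJ$ by $o(\chi)$ on compact subsets of $\cU$. Cauchy's formula on small circles around the hyperplane would give the same estimate for the residues. Then $S=o(\chi)$ at the zeros just found, a contradiction.

\begin{thebibliography}{99}

\bibitem{AR} A. Arabi Ardehali and H. Rosengren, {\em A new product formula for $(z;q)_\infty$, with applications to asymptotics}, arXiv:2602.11329.

\bibitem{BMS} V. V. Bazhanov, V. V. Mangazeev and S. M. Sergeev, {\em Exact solution of the Faddeev--Volkov model}, Phys. Lett. A {\bf 372} (2008), 1547--1550.

\bibitem{BSS} N. M. Belousov, G. A. Sarkissian and V. P. Spiridonov, {\em From hyperbolic to complex Euler integrals}, arXiv:2604.04471.

\bibitem{BRS} F. J. van de Bult, E. M. Rains and J. V. Stokman, {\em Properties of generalized univariate hypergeometric functions}, Commun. Math. Phys. {\bf 275} (2007), 37--95.

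\bibitem{DSS} S. E. Derkachov, G. A. Sarkissian and V. P. Spiridonov, {\em Elliptic hypergeometric function and $6j$-symbols for the $SL(2,\CC)$ group}, arXiv:2111.06873.

\bibitem{DS} S. E. Derkachov and V. P. Spiridonov, {\em The $6j$-symbols for the $SL(2,\CC)$ group}, Theor. Math. Phys. {\bf 198} (2019), 29--47.

\bibitem{EGJM} E. Eren, I. Gahramanov, S. Jafarzade and G. Mogol, {\em Gamma function solutions to the star-triangle equation}, Nucl. Phys. B {\bf 963} (2021), 115283.

\bibitem{Ism} R. S. Ismagilov, {\em Racah operators for principal series of representations of the group $SL(2,\CC)$}, Sb. Math. {\bf 198} (2007), 369--381.

\bibitem{Kels} A. P. Kels, {\em New solutions of the star-triangle relation with discrete and continuous spin variables}, J. Phys. A {\bf 48} (2015), 435201.

\bibitem{Nar} A. Narukawa, {\em The modular properties and the integral representations of the multiple elliptic gamma functions}, Adv. Math. {\bf 189} (2004), 247--267.

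\bibitem{PT} B. Ponsot and J. Teschner, {\em Clebsch--Gordan and Racah--Wigner coefficients for a continuous series of representations of $U_q(sl(2,\R))$}, Commun. Math. Phys. {\bf 224} (2001), 613--655.

\bibitem{Rains} E. M. Rains, {\em Limits of elliptic hypergeometric integrals}, Ramanujan J. {\bf 18} (2009), 257--306.

\bibitem{Ruij} S. N. M. Ruijsenaars, {\em First order analytic difference equations and integrable quantum systems}, J. Math. Phys. {\bf 38} (1997), 1069--1146.

\bibitem{SS} G. A. Sarkissian and V. P. Spiridonov, {\em The endless beta integrals}, SIGMA {\bf 16} (2020), 074.

\bibitem{Spi} V. P. Spiridonov, {\em Theta hypergeometric integrals}, St. Petersburg Math. J. {\bf 15} (2004), 929--967.

\bibitem{VW} A. Venkatesh and X. G. Wang, {\em The tetrahedral (or $6j$) symbol}, arXiv:2602.14908.

\end{thebibliography}

\end{document}
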